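\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newcommand{\E}{\overline{\mathrm{E}}_{\mathrm{V}}}
\newcommand{\Q}{\overline{\mathrm{Q}}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{An Exact Continuity Theorem for\\ Game-Theoretic Upper Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Game-theoretic upper expectations do not obey a dominated convergence theorem. For finite-state processes, they are known to be continuous along non-decreasing sequences that are bounded below, and along non-increasing sequences of finitary or upper semicontinuous variables that are bounded above. We replace these sufficient conditions by one that is necessary and sufficient for continuity under every choice of local models. It involves no monotonicity, semicontinuity or measurability, and it covers every sequence that is uniformly bounded below and every non-increasing sequence that is bounded above. The state space may be any set, provided that the local models are continuous from above at zero, which is itself necessary. We also determine which bounded below variables have a finitary approximating sequence that works for all such local models at once, and we give a formula for that sequence.
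\end{abstract}

\section{Introduction}

Let $X_1,X_2,\dots$ be uncertain states in a set $\X$, and suppose that after each finite history our beliefs about the next state are given by an upper expectation. Such a family of local models is called a tree. The game-theoretic approach of Shafer and Vovk \cite{SV} extends it to a global upper expectation $\E$, which assigns to any function of the whole path the infimum capital needed to hedge it. In practice, $\E(f)$ is usually found as a limit of values $\E(f_n)$ for simpler variables $f_n$; see for instance \cite{KTD}. Pointwise convergence does not justify this step, even for uniformly bounded sequences. The question is what does.

The two main theorems of T'Joens, De Bock and de Cooman \cite[Theorems~31 and~32]{TDC} give partial answers for finite $\X$. The first states that $\E$ is continuous along non-increasing sequences of bounded above variables that are finitary, meaning that each depends on finitely many states. The second states that every bounded below pointwise limit of finitary variables has some finitary approximating sequence along which $\E$ is continuous. That sequence depends on the tree and on the history on which one conditions. T'Joens and De Bock \cite{TD} extended the first theorem to upper semicontinuous variables. On infinite state spaces, downward continuity on similar classes is known for measure-theoretic sublinear expectations \cite{DKN,Err}. Apart from upward continuity and Fatou's lemma \cite{SV,TDC}, these are the strongest results that we know of. None of them characterises the sequences along which continuity holds.

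Our first contribution is such a characterisation. Call the set of paths that agree with a path $\omega$ for exactly $k$ steps the $k$-th \emph{shell} $S_k(\omega)$ around $\omega$. Let $\X$ be finite, and let $\{f_n\}$ be a uniformly bounded sequence that converges pointwise to $f$. We show that $\E(f_n)\to\E(f)$ for every tree if and only if, for every path $\omega$, every $\eps>0$ and all sufficiently large $k$ and $n$, there is a $\lambda\in[0,1]$ such that
\[
f_n\le\lambda f+(1-\lambda)f(\omega)+\eps\quad\text{on }S_k(\omega).
\]
Non-decreasing sequences satisfy this with $\lambda=1$. The non-increasing sequences of \cite{TDC,TD} satisfy it with $\lambda=0$. In general the weight may vary freely with $\omega$, $k$ and $n$. Theorems~\ref{thm:above} and~\ref{thm:below} give the exact conditions for sequences that are bounded on one side only, and for arbitrary state spaces.

Our second contribution concerns the second theorem of \cite{TDC}. We extend it to arbitrary state spaces, with one sequence for countably many trees and histories (Theorem~\ref{thm:countable}). One sequence for \emph{all} trees need not exist. Theorem~\ref{thm:universal} says exactly when it does, and constructs it. For the indicator of an event, it exists if and only if the event is the union of an open and a closed set.

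Section~\ref{sec:prelim} recalls the framework. Section~\ref{sec:main} states the continuity theorems, which are proved in Sections~\ref{sec:suff} and~\ref{sec:nec}. Section~\ref{sec:finitary} treats finitary approximations, and Section~\ref{sec:disc} discusses the scope of the results.

\section{Game-Theoretic Upper Expectations}\label{sec:prelim}

We follow the notation of \cite{TDC}, but $\X$ is now any set with at least two elements. A \emph{variable} is an extended real-valued function and a \emph{gamble} is a bounded one. We write $g^{\vee c}:=\max\{g,c\}$, denote indicators by $\I_A$, and put $0\cdot(+\infty)=0$.

\subsection{Local and global models}

An \emph{upper expectation} on $\X$ is an extended real-valued map $\Q$ on the bounded below variables on $\X$ that preserves real constants and is subadditive, positively homogeneous, monotone, and continuous along non-decreasing sequences of non-negative variables \cite[Definition~1]{TDC}. It follows that $\inf g\le\Q(g)\le\sup g$ and that $\Q(g+c)=\Q(g)+c$ for real $c$. On non-negative variables, $\Q$ is countably subadditive and $\Q(yg)=y\Q(g)$ for all $y\in[0,+\infty]$. Every supremum of expectations with finite support is an upper expectation.

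A \emph{situation} is a finite string $s$ of states. Its length is $|s|$, and $\Box$ is the empty string. A \emph{path} is an element $\omega$ of $\Omega:=\X^{\N}$, with $k$-th state $\omega_k$ and initial segments $\omega^k:=\omega_1\cdots\omega_k$. We write $t\sqsupseteq s$ if $t$ begins with $s$. The set of paths that begin with $s$ is $\Gamma(s)$, and these sets generate the topology of $\Omega$. A variable on $\Omega$ is \emph{$n$-measurable} if it depends only on $\omega^n$, and \emph{finitary} if it is $n$-measurable for some $n$. The shells
\[
S_k(\omega):=\Gamma(\omega^k)\setminus\Gamma(\omega^{k+1}),\qquad k\ge0,
\]
are open and partition $\Omega\setminus\{\omega\}$. We call a situation $\omega^kx$ with $x\ne\omega_{k+1}$ an \emph{exit from $\omega$ at level $k$}.

An \emph{(imprecise probabilities) tree} attaches an upper expectation $\Q_s$ to each situation $s$. We call it \emph{regular} if $\Q_s(g_n)\to0$ for every $s$ and every sequence of gambles $g_n$ on $\X$ that decreases pointwise to $0$. If $\X$ is finite, every tree is regular.

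A \emph{supermartingale} is a bounded below extended real map $\M$ on situations such that $\Q_t(\M(t\,\cdot))\le\M(t)$ for all $t$. It \emph{hedges $g$ from $s$} if $\liminf_k\M(\omega^k)\ge g(\omega)$ for all $\omega\in\Gamma(s)$. It is enough to specify such a hedge for $t\sqsupseteq s$, since it can be set to $+\infty$ elsewhere. The \emph{game-theoretic upper expectation} is
\[
\E(g\,|\,s):=\inf\{\M(s)\colon\M\text{ hedges $g$ from }s\},\qquad\E(g):=\E(g\,|\,\Box).
\]

\subsection{Basic properties}

The next facts are standard \cite{SV,SVT,TDC}. Because \cite{TDC} assumes that $\X$ is finite, we prove them in the appendix.

\begin{proposition}\label{prop:basic}
For every tree and every situation $s$:
\begin{enumerate}[label=\upshape(\alph*)]
\item $\inf_{\Gamma(s)}g\le\E(g\,|\,s)\le\sup_{\Gamma(s)}g$, and $\E(g\,|\,s)\le\E(h\,|\,s)$ if $g\le h$ on $\Gamma(s)$;
\item on bounded below variables, $\E(\cdot\,|\,s)$ is subadditive and non-negatively homogeneous, and commutes with the addition of real constants;
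\item $\E(g\,|\,s)=\lim_{c\to-\infty}\E(g^{\vee c}\,|\,s)$;
\item $\E(g\,|\,s)=\Q_s(\E(g\,|\,s\,\cdot))$ if $g$ is bounded below;
\item $\E(\liminf_ng_n\,|\,s)\le\liminf_n\E(g_n\,|\,s)$ if $\{g_n\}$ is uniformly bounded below.
\end{enumerate}
\end{proposition}

We use (a) and (b) without mention. The following lemma bounds $\E$ by looking along a single path.

\begin{lemma}\label{lem:spine}
Consider a bounded below variable $g$, a path $\omega$, and reals $\ell_k$, $k\ge K$, with $\liminf_k\ell_k\ge g(\omega)$. Let $G_k(\omega_{k+1}):=\ell_{k+1}$ and $G_k(x):=\E(g\,|\,\omega^kx)$ for $x\neq\omega_{k+1}$. If $\Q_{\omega^k}(G_k)\le\ell_k$ for all $k\ge K$, then $\E(g\,|\,\omega^k)\le\ell_k$ for all $k\ge K$.
\end{lemma}
\begin{proof}
Fix $\delta>0$ and put $\M(\omega^k):=\ell_k+\delta$. From each exit $u$ at a level $k\ge K$, continue with a hedge of $g$ that starts at no more than $\E(g\,|\,u)+\delta$. By Proposition~\ref{prop:basic}(a), these hedges never fall below $\inf g$. So $\M$ is a supermartingale that hedges $g$ from $\omega^K$. Now let $\delta\to0$.
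\end{proof}

\section{Continuity of $\E$ with respect to general sequences}\label{sec:main}

\begin{definition}
A variable $f$ \emph{universally dominates} a sequence $\{f_n\}$ if
\[
\limsup_{n\to+\infty}\E(f_n\,|\,s)\le\E(f\,|\,s)\quad\text{for all regular trees and all situations }s.
\]
The sequence \emph{converges universally} to $f$ if $\E(f_n\,|\,s)\to\E(f\,|\,s)$ for all regular trees and all $s$.
\end{definition}

\begin{definition}
A sequence $\{f_n\}$ satisfies the \emph{shell condition} relative to a gamble $f$ if, for every path $\omega$ and every $\eps>0$, there is an $N$ such that for all $k,n\ge N$ there is a $\lambda\in[0,1]$ with
\begin{equation}\label{eq:shell}
f_n\le\lambda f+(1-\lambda)f(\omega)+\eps\quad\text{on }S_k(\omega).
\end{equation}
\end{definition}

\begin{theorem}\label{thm:above}
Let $f$ and $\{f_n\}$ be arbitrary variables with a common real upper bound. Then $f$ universally dominates $\{f_n\}$ if and only if $\limsup_nf_n\le f$ and $\{f_n\}$ satisfies the shell condition relative to $f^{\vee c}$ for every real $c$. In particular:
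\begin{enumerate}[label=\upshape(\roman*)]
\item a uniformly bounded sequence converges universally to a gamble $f$ if and only if it converges pointwise to $f$ and satisfies the shell condition relative to $f$;
\item a non-increasing sequence of bounded above variables converges universally to its pointwise limit $f$ if and only if it satisfies the shell condition relative to every $f^{\vee c}$.
\end{enumerate}
\end{theorem}

Without an upper bound, the amount by which $f_n$ exceeds large values of $f$ also matters. We now consider a bounded below $f$, and add a constant so that $f\ge1$. For a path $\omega$, let
\[
m_k(\omega):=\inf\{f(\zeta)\colon\zeta\in\Gamma(\omega^k)\setminus\{\omega\}\},\qquad m_\infty(\omega):=\sup_km_k(\omega).
\]
We call $\omega$ \emph{ordinary} if $f(\omega)$ and $m_\infty(\omega)$ are both finite. For $\eta\in S_k(\omega)$, let
\[
\mu_\omega(\eta):=\inf\{f(\zeta)\colon\zeta\in S_k(\eta)\setminus\{\omega\}\}.
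\]
This is the infimum payoff, apart from $f(\omega)$, that remains possible from $\omega^k$ if the exit towards $\eta$ is not taken. It depends only on $\eta^{k+1}$, and $m_k(\omega)\le\mu_\omega(\eta)\le m_{k+1}(\omega)$. Each of the following conditions is to hold for every $\eps>0$.
\begin{enumerate}[label=S\arabic*.]
\item For every ordinary $\omega$ there is an $N$ such that, for all $k,n\ge N$, there is a $\lambda\in[0,1]$ with
\[f_n\le(\lambda+\eps)f+(1-\lambda)f(\omega)\quad\text{on }S_k(\omega).\]
\item For every $\omega$ there is an $N$ such that, for all $k,n\ge N$,
\[f_n\le(1+\eps)f+N\min\{f,\mu_\omega\}\quad\text{on }S_k(\omega).\]
\item For every situation $t$ there are an $N$ and a finite $F\subseteq\X$ such that, for all $n\ge N$ and $x\notin F$,
\[f_n\le(1+\eps)f+N\quad\text{on }\Gamma(tx).\]
\end{enumerate}
Condition S3 is void for finite $\X$. Both S2 and S3 hold automatically if $\{f_n\}$ is uniformly bounded above, and S1 is equivalent to the shell condition if $f$ is a gamble.

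\begin{theorem}\label{thm:below}
Let $f\ge1$ be any variable and $\{f_n\}$ any sequence that is uniformly bounded below. Then $f$ universally dominates $\{f_n\}$ if and only if $\limsup_nf_n\le f$ and {\upshape S1--S3} hold. The sequence converges universally to $f$ if and only if it converges pointwise to $f$ and {\upshape S1--S3} hold.
\end{theorem}

Adding a constant $C\ge0$ to $f$ and all $f_n$ does not affect S1--S3. Indeed, since $f\ge1$ and $\mu_\omega\ge1$, the extra terms $\eps C$ and $NC$ are absorbed by changing $\eps$ and $N$. In proving Theorem~\ref{thm:below}, we may therefore assume that $f_n\ge1$ too.

Before the proofs, we draw some consequences. The first contains \cite[Theorem~31]{TDC} and its extension in \cite{TD}, and shows that regularity is exactly what must replace the finiteness of $\X$.

\begin{corollary}\label{cor:usc}
For a regular tree, each $\E(\cdot\,|\,s)$ is continuous along non-increasing sequences of upper semicontinuous variables that are bounded above. For any other tree, this fails for some $s$ and some non-increasing sequence of finitary gambles.
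\end{corollary}
\begin{proof}
Let $f$ be the limit. Given $\omega$, $c$ and $\eps$, some $f_m$ is smaller than $f^{\vee c}(\omega)+\eps$ at $\omega$, and hence on a neighbourhood of $\omega$. So are all later $f_n$, and Theorem~\ref{thm:above}(ii) applies with $\lambda=0$. If instead there are gambles $g_n$ decreasing to $0$ with $\Q_s(g_n)\not\to0$, take $f_n(\omega):=g_n(\omega_{|s|+1})$ and use Proposition~\ref{prop:basic}(d).
\end{proof}

For non-increasing sequences, the weights $0$ and $1$ suffice. This rests on an elementary observation.

\begin{lemma}\label{lem:round}
Let $a\le b$ be real functions on a set $S$, and let $c$ be a real with $|c-a|\le R$. If $b\le\lambda a+(1-\lambda)c+\eps^2$ for some $\lambda\in[0,1]$ and $\eps>0$, then $b\le c+\eps$ on all of $S$, or $b\le a+R\eps+\eps^2$ on all of $S$.
\end{lemma}
\begin{proof}
If $1-\lambda\ge\eps$, the first bound follows from $(1-\lambda)(b-c)\le\eps^2$. Otherwise, the second follows from $b\le a+(1-\lambda)(c-a)+\eps^2$.
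\end{proof}

\begin{corollary}\label{cor:decreasing}
A sequence of gambles that decreases to a gamble $f$ converges universally to $f$ if and only if, for every $\omega$, every $\eps>0$ and all sufficiently large $k$ and $n$, we have $f_n\le f(\omega)+\eps$ on all of $S_k(\omega)$, or $f_n\le f+\eps$ on all of $S_k(\omega)$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:above}(i) with Lemma~\ref{lem:round}, for $a=f$, $b=f_n$ and $c=f(\omega)$.
\end{proof}

\begin{corollary}\label{cor:events}
Let $A$ and $A_n$ be any subsets of $\Omega$ with $\I_{A_n}\to\I_A$ pointwise. The convergence is universal if and only if every $\omega\notin A$ has an $N$ such that $A_n\cap\Gamma(\omega^N)\subseteq A$ for all $n\ge N$.
\end{corollary}
\begin{proof}
For $\omega\in A$, \eqref{eq:shell} holds with $\lambda=0$. For $\omega\notin A$ and $\eps<1$, it holds for some $\lambda$ exactly when $A_n\cap S_k(\omega)\subseteq A$. Moreover, $\omega\notin A_n$ for large $n$.
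\end{proof}

For instance, if closed sets $C_n$ decrease to $C$, then $\E(\I_{B\cup C_n})\to\E(\I_{B\cup C})$ for every regular tree and every event $B$, measurable or not. The corollary also covers the event that the process stays in one set of states for ever or at some time visits another. Its finite-horizon truncations are in general not monotone.

\begin{example}
Let $\X=\{0,1\}$ and $\omega=000\cdots$. Let $f(\omega):=\frac12$, and on every other path let $f$ be the state that follows the first $1$. The gambles $f_n:=\max\{f,\frac12\I_{\Gamma(\omega^n)}\}$ decrease to $f$ and satisfy $f_n\le\max\{f,f(\omega)\}$. Take $\Q_t(g)=\max g$ on the initial segments of $\omega$, and a fair coin elsewhere. Lemma~\ref{lem:spine} and Proposition~\ref{prop:basic}(d) give $\E(f)=\frac12$ and $\E(f_n)=\frac34$. So it is essential that one weight serves a whole shell.

Intermediate weights are needed as well. The sequence that equals $\frac12f+\frac14$ on $\Gamma(\omega^n)$ and $f$ elsewhere converges universally to $f$. For $k\ge n$ and small $\eps$, it satisfies \eqref{eq:shell} at $\omega$ only with $\lambda$ close to $\frac12$.\hfill$\Diamond$
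\end{example}

\section{Sufficiency of the conditions}\label{sec:suff}

In this section we fix a regular tree and variables $f,f_n\ge1$ that satisfy $\limsup_nf_n\le f$ and S1--S3. We write
\[
V(t):=\E(f\,|\,t),\qquad V_n(t):=\E(f_n\,|\,t),\qquad W(t):=\limsup_nV_n(t),
\]
and must show that $W\le V$. We first show that, along any one path, an excess of $W$ can be covered at arbitrarily small cost. We then show that the paths that need such cover form countably many discrete sets, so that they can all be covered at once.

\begin{lemma}\label{lem:onepath}
Consider a path $\omega$ and a $K$ with $V(\omega^K)<+\infty$. For $k\ge K$, let $q_k:=\Q_{\omega^k}(\I_{\{\omega_{k+1}\}})$ and $\pi_k:=\prod_{j=K}^{k-1}q_j$. For all $\eps,\delta>0$, there are $k>K$ and $y\in[0,+\infty]$ such that
\[
\pi_ky\le\delta\quad\text{and}\quad W(\omega^k)\le(1+2\eps)V(\omega^k)+y.
\]
\end{lemma}
\begin{proof}
If some $\pi_k$ is zero, take $y=+\infty$. So assume that all $q_k$ are positive, and let $\pi:=\lim_k\pi_k$ and $v_k:=V(\omega^k)$. Proposition~\ref{prop:basic}(d) gives $v_k\ge q_kv_{k+1}$. Hence $\pi_kv_k$ is non-increasing and all $v_k$ are finite. If $\pi>0$, they are bounded by $v_K/\pi$. Let
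\[
a_k:=\inf\{V(u)\colon u\text{ is an exit from $\omega$ at a level }\ge k\}.
\]
This sequence is non-decreasing, and $a_k\ge m_k(\omega)$.

\emph{Case 1: $\pi>0$ and $\{a_k\}$ is bounded.} The sequence $v_k=(\pi_kv_k)\pi_k^{-1}$ is a product of two bounded monotone sequences. So it has a limit $v$, and $d_k:=\sum_{j\ge k}|v_{j+1}-v_j|$ is finite and tends to $0$. If $\M$ hedges $f$ from $\omega^k$, then $\pi_j\M(\omega^j)$ is non-increasing for $j\ge k$, so that $\pi_k\M(\omega^k)\ge\pi f(\omega)$. Hence $\pi_kv_k\ge\pi f(\omega)$, and in the limit $v\ge f(\omega)$. In particular, $\omega$ is ordinary.

Take $N$ from S1, and $k_0>\max\{K,N\}$ with $d_{k_0}\le\eps$. Fix any $n\ge N$ so large that $f_n(\omega)\le(1+\eps)f(\omega)$, and let $\lambda_k$, $k\ge k_0$, be the weights that S1 provides. Define $g:=\lambda_kf+(1-\lambda_k)f(\omega)$ on $S_k(\omega)$ for $k\ge k_0$, and $g:=f$ elsewhere. Then $f_n\le g+\eps f$ on $\Gamma(\omega^{k_0})$.

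The numbers $\ell_k:=v_k+d_k$ decrease to $v\ge f(\omega)=g(\omega)$. In the notation of Lemma~\ref{lem:spine}, we therefore have
\[
G_k\le\lambda_k\big(V(\omega^k\,\cdot)+d_{k+1}\big)+(1-\lambda_k)\ell_{k+1},
\]
and so $\Q_{\omega^k}(G_k)\le\lambda_k(v_k+d_{k+1})+(1-\lambda_k)\ell_{k+1}\le\ell_k$. That lemma and $v_{k_0}\ge1$ give
\[
V_n(\omega^{k_0})\le\ell_{k_0}+\eps v_{k_0}\le(1+2\eps)v_{k_0}.
\]
Since $k_0$ does not depend on $n$, the claim holds with $k=k_0$ and $y=0$.

\emph{Case 2: $\pi=0$ or $a_k\to+\infty$.} Let $h:=\min\{f,\mu_\omega\}$ outside $\{\omega\}$, and $h(\omega):=0$. By S2 and $\limsup_nf_n(\omega)\le f(\omega)$, there is an $N$ such that $f_n\le(1+\eps)f+Nh$ on $\Gamma(\omega^N)$ for all large $n$. Thus
\[
W(\omega^k)\le(1+\eps)v_k+N\E(h\,|\,\omega^k)\quad\text{for all large }k,
\]
and it suffices to prove that $\pi_k\E(h\,|\,\omega^k)\to0$.

Let $u$ be an exit at level $k$. Then $\E(h\,|\,u)\le V(u)$. For any other exit $u'$ at a level $\ge k$, the definition of $\mu_\omega$ gives $h\le\inf_{\Gamma(u')}f\le V(u')$ on $\Gamma(u)$. Hence
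\begin{equation}\label{eq:exit}
\E(h\,|\,u)\le a_k\le V(u)\quad\text{for every exit $u$ at level }k.
\end{equation}
Let $r_k:=\Q_{\omega^k}(1-\I_{\{\omega_{k+1}\}})$, and note that $q_k+r_k\ge1$.

Suppose first that $\pi>0$, so that $a_k\to+\infty$. For large $k$ we have $a_k\ge2v_{k+1}$, and then \eqref{eq:exit} and Proposition~\ref{prop:basic}(d) give
\[
v_k\ge v_{k+1}+r_k(a_k-v_{k+1})\ge v_{k+1}+\tfrac12r_ka_k.
\]
So $\ell_k:=\sum_{j\ge k}r_ja_j$ is eventually finite and tends to $0$. Apply Lemma~\ref{lem:spine} to $h$. By \eqref{eq:exit}, $G_k\le\ell_{k+1}+a_k(1-\I_{\{\omega_{k+1}\}})$, so $\Q_{\omega^k}(G_k)\le\ell_k$. Hence $\E(h\,|\,\omega^k)\le\ell_k\to0$.

Suppose next that $\pi=0$. All $a_k$ are then finite. Otherwise $v_j\ge r_ja_j$ would force $r_j=0$ and $q_j=1$ for all large $j$, making $\pi$ positive. For reals $a$ and $w$,
\begin{equation}\label{eq:two}
\Q_{\omega^k}\big(a+(w-a)\I_{\{\omega_{k+1}\}}\big)\ge q_kw+(1-q_k)a,\quad\text{with equality if }w\ge a;
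\end{equation}
for $w<a$ this uses $\Q(-g)\ge-\Q(g)$. With \eqref{eq:exit}, we obtain $v_k\ge q_kv_{k+1}+(1-q_k)a_k$. Multiplying by $\pi_k$ and summing gives $\sum_{j\ge K}(\pi_j-\pi_{j+1})a_j\le v_K$. Put
\[
\ell_k:=\frac1{\pi_k}\sum_{j\ge k}(\pi_j-\pi_{j+1})a_j.
\]
Then $\pi_k\ell_k\to0$ and $\ell_k=q_k\ell_{k+1}+(1-q_k)a_k$. Since $\pi=0$, we also have $\ell_{k+1}\ge a_{k+1}\ge a_k$. By \eqref{eq:exit} and the equality in \eqref{eq:two}, Lemma~\ref{lem:spine} applies to $h$ and gives $\E(h\,|\,\omega^k)\le\ell_k$.
\end{proof}

\begin{proposition}\label{prop:suff}
$W(s)\le V(s)$ for every situation $s$.
\end{proposition}
\begin{proof}
Fix $\eps>0$ and a supermartingale $\M$ that hedges $f$ from $s$. Then $\M(t)\ge V(t)\ge1$ for all $t\sqsupseteq s$. It suffices to prove that $W(s)\le(1+2\eps)\M(s)+\eps$. Let
\[
B:=\{\omega\in\Gamma(s)\colon W(\omega^j)>(1+2\eps)\M(\omega^j)\text{ for all }j\ge|s|\}.
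\]
Note that $\M(\omega^j)$ is finite for $\omega\in B$ and $j\ge|s|$.

\emph{Step 1: $B$ is a countable union of discrete sets.} Partition $B$ into the class where $f=+\infty$ and, for each integer $i\ge0$, two classes where $i\eps\le f<(i+1)\eps$: the ordinary paths and the others. We show that each $\omega\in B$ is isolated in its class.

Suppose that $f(\omega)=+\infty$. All $m_k(\omega)$ are finite, for otherwise $f=+\infty$ on a neighbourhood of $\omega$, and $\M(\omega^j)=+\infty$ for large $j$. Take $N$ from S2, and let $\eta\in B\cap S_k(\omega)$ with $k\ge N$. For all large $j$,
\[
(1+2\eps)\M(\eta^j)<W(\eta^j)\le(1+\eps)\M(\eta^j)+Nm_{k+1}(\omega).
\]
So $\liminf_j\M(\eta^j)$ is finite. Hence $f(\eta)<+\infty$, and $\eta$ lies in another class.

Suppose that $\omega$ is ordinary. Take $N$ from S1, and let $\eta\in B\cap S_k(\omega)$ with $k\ge N$. For all large $j$,
\[
(1+2\eps)\M(\eta^j)<W(\eta^j)\le\eps\M(\eta^j)+\max\{\M(\eta^j),f(\omega)\}.
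\]
So $(1+\eps)\M(\eta^j)<f(\omega)$. Hence $f(\eta)+\eps\le(1+\eps)f(\eta)\le f(\omega)$, and $\eta$ lies in another class.

In the remaining case, $f(\omega)$ is finite and $m_\infty(\omega)=+\infty$. Then $f\ge f(\omega)+\eps$ on all other paths in some neighbourhood of $\omega$.

Now split each class according to the least $K\ge|s|$ for which $\Gamma(\omega^K)$ isolates $\omega$ in it. This gives $B=\bigcup_{i\in\N}D_i$ and integers $K_i\ge|s|$ such that $\omega\mapsto\omega^{K_i}$ is injective on $D_i$.

\emph{Step 2: covering $B$.} For $\omega\in D_i$, let $k$ and $y$ be given by Lemma~\ref{lem:onepath} with $K=K_i$ and $\delta=\eps2^{-i}$, and put
\[
T_i(\omega^l):=y\prod_{j=l}^{k-1}q_j\quad\text{for }K_i<l\le k.
\]
Different paths in $D_i$ use different situations here. Put $T_i(t):=\eps2^{-i}$ if $|t|\le K_i$, and $T_i(t):=0$ in all remaining situations. Each $T_i$ is a non-negative supermartingale. By countable subadditivity, $Z:=(1+2\eps)\M+\sum_iT_i$ is a supermartingale, and $Z(s)=(1+2\eps)\M(s)+\eps$. Every path in $\Gamma(s)$ passes through some $t\sqsupseteq s$ with $W(t)\le Z(t)$. For paths in $B$ this holds by construction, and for the others by the definition of $B$.

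\emph{Step 3: returning to $s$.} Let $t\sqsupseteq s$ be such that $W(tx)\le Z(tx)$ for all $x\in\X$. We claim that $W(t)\le Z(t)$. Put
\[
e_n(x):=\sup_{l\ge n}\max\{V_l(tx)-Z(tx),0\}
\]
if $Z(tx)$ is finite, and $e_n(x):=0$ otherwise. Then $e_n$ decreases pointwise to $0$. Since $Z\ge(1+\eps)V$ on the situations $tx$, S3 shows that $e_n\le N$ outside a fixed finite set once $n\ge N$. So $e_n$ is a gamble for large $n$. Proposition~\ref{prop:basic}(d) and regularity now give
\[
V_n(t)\le\Q_t\big(Z(t\,\cdot)+e_n\big)\le Z(t)+\Q_t(e_n)\to Z(t),
\]
which proves the claim. If $W(s)>Z(s)$, the claim lets us extend $s$, one state at a time, to a path along which $W>Z$ throughout. This contradicts Step~2.
\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

We turn each failure of a condition into a regular tree that witnesses it. A tree \emph{follows} a path $\eta$ from $\eta^k$ if $\Q_{\eta^j}(g)=g(\eta_{j+1})$ for all $j\ge k$. In that case
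\begin{equation}\label{eq:follow}
\E(g\,|\,\eta^k)=g(\eta)\quad\text{for every variable }g.
\end{equation}
Indeed, supermartingales do not increase along $\eta$ after $\eta^k$, and for any real $c\ge g(\eta)$, the map equal to $c$ along $\eta$ and to $+\infty$ elsewhere is a hedge from $\eta^k$. Any local model left unspecified below is the evaluation at some fixed state. A local model that involves only finitely many states satisfies the regularity requirement.

\begin{lemma}\label{lem:S23}
Let $f,f_n\ge1$. If $f$ universally dominates $\{f_n\}$, then {\upshape S2} and {\upshape S3} hold.
\end{lemma}
\begin{proof}
Suppose that S2 fails for $\omega$ and $\eps$. For any $N_j\in\N$, there are then $k_j,n_j\ge N_j$ and a path $\eta(j)\in S_{k_j}(\omega)$ with
\[
f_{n_j}(\eta(j))>b_j:=(1+\eps)f(\eta(j))+N_j\min\{f(\eta(j)),\mu_\omega(\eta(j))\}.
\]
In particular $N_j\le b_j<+\infty$. Choose a path $\zeta(j)$, either equal to $\eta(j)$ or in $S_{k_j}(\eta(j))\setminus\{\omega\}$, such that $f(\zeta(j))\le2b_j/N_j$. Then $\zeta(j)\in S_{l_j}(\omega)$ for some $l_j\ge k_j$. We make these choices recursively, with $N_{j+1}>\max\{l_j,b_j\}$ and with the $N_j$ so large that $\theta_1<1$, where
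\[
\theta_j:=\frac1{1+\eps}+\sum_{i\ge j}\frac2{N_i}.
\]
Let $p_j:=b_j/b_{j+1}\in(0,1)$. Put $R_k(g):=p_jg(\omega_{k+1})+(1-p_j)g(\zeta(j)_{k+1})$ if $k=l_j$, and $R_k(g):=g(\omega_{k+1})$ for all other $k$. Define
\[
\Q_{\omega^k}(g):=\begin{cases}\max\{R_k(g),\,g(\eta(j)_{k+1})\}&\text{if }k=k_j,\\R_k(g)&\text{for all other }k.\end{cases}
\]
Let the tree follow $\eta(j)$ and $\zeta(j)$ from the exits through which they leave $\omega$. This is consistent, because the two paths are equal or use different exits.

By Proposition~\ref{prop:basic}(d) and \eqref{eq:follow},
\[
\E(f_{n_j})\ge p_1\cdots p_{j-1}f_{n_j}(\eta(j))\ge b_1\quad\text{for all }j.
\]
On the other hand, let $\ell_k:=\theta_jb_j$ for $l_{j-1}<k\le l_j$, with $l_0:=-1$. Then $\ell_k\to+\infty$, and
\[
f(\eta(j))\le\theta_jb_j,\qquad p_j\theta_{j+1}b_{j+1}+(1-p_j)f(\zeta(j))\le\theta_jb_j.
\]
So Lemma~\ref{lem:spine} gives $\E(f)\le\theta_1b_1<b_1$, a contradiction.

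Suppose that S3 fails for $t$ and $\eps$. There are then distinct states $x_j$, indices $n_j\ge j$ and paths $\eta(j)\in\Gamma(tx_j)$ with $f_{n_j}(\eta(j))>b_j:=(1+\eps)f(\eta(j))+j$. Take an integer $L\ge2$ such that $f(\eta(1))+L/(1+\eps)<L$. Let the tree follow each $\eta(j)$ from $tx_j$, and let
\[
\Q_t(g):=\sup_{j\ge L}\Big[\Big(1-\frac L{b_j}\Big)g(x_1)+\frac L{b_j}\,g(x_j)\Big].
\]
For $0\le g\le C$ and $J\in\N$, we have $\Q_t(g)\le\max_{j\le J}g(x_j)+CL/J$, so the tree is regular. Yet $\E(f\,|\,t)\le f(\eta(1))+L/(1+\eps)<L\le\E(f_{n_j}\,|\,t)$ for all $j\ge L$, again a contradiction.
\end{proof}

The weight $\lambda$ arises by duality. A \emph{lottery} on a set of paths $S$ is a functional $P(g)=pg(\eta)+(1-p)g(\eta')$ with $\eta,\eta'\in S$ and $p\in[0,1]$.

\begin{lemma}\label{lem:dual}
Let $a,b$ be real functions on $S$ and let $c$ be real. If no $\lambda\in[0,1]$ satisfies $b\le\lambda a+(1-\lambda)c$ on $S$, then $P(b)>\max\{P(a),c\}$ for some lottery $P$ on $S$.
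\end{lemma}
\begin{proof}
The weights that work at a given point form a compact interval, possibly empty. These intervals have no common element, so there are two points $\eta,\eta'$, possibly equal, for which no weight works at both. Consider the segment in the plane that joins the values of $(b-a,b-c)$ at $\eta$ and $\eta'$. If it missed the open positive quadrant, separation would give a $\lambda\in[0,1]$ with $\lambda(b-a)+(1-\lambda)(b-c)\le0$ at both points. So it meets that quadrant, which is the claim.
\end{proof}

\begin{lemma}\label{lem:lottery}
Let $f$ be bounded below, $f(\omega)$ finite and $\eps>0$. Let $k_1<k_2<\cdots$ and $n_j\to+\infty$. For each $j$, let $P_j$ be a lottery on two paths in $S_{k_j}(\omega)$ at which $f$ and $f_{n_j}$ are real. If $\{P_j(f)\}$ is bounded and
\[
P_j(f_{n_j})\ge\max\{P_j(f),f(\omega)\}+\eps\quad\text{for all }j,
\]
then $f$ does not universally dominate $\{f_n\}$.
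\end{lemma}
\begin{proof}
Passing to a subsequence, assume that the $P_j(f)$ differ by at most $\eps/2$. With $v:=\max\{f(\omega),\sup_jP_j(f)\}$, we then have $P_j(f_{n_j})\ge v+\eps/2$. If $P_j$ is given by $p$, $\eta$ and $\eta'$, let
\[
\Q_{\omega^{k_j}}(g):=\max\{g(\omega_{k_j+1}),\ pg(\eta_{k_j+1})+(1-p)g(\eta'_{k_j+1})\}.
\]
In every situation $\eta^l=\eta'^{\,l}$ with $l>k_j$, use $g\mapsto pg(\eta_{l+1})+(1-p)g(\eta'_{l+1})$. Follow each of the two paths once they have separated. In the remaining situations $\omega^k$, use $g\mapsto g(\omega_{k+1})$.

Proposition~\ref{prop:basic}(d) and \eqref{eq:follow} show that, for bounded below $g$,
\[
p\E(g\,|\,\eta^{k_j+1})+(1-p)\E(g\,|\,\eta'^{\,k_j+1})=P_j(g),
\]
and therefore $\E(g)\ge P_j(g)$. By Proposition~\ref{prop:basic}(c), $\E(f_{n_j})\ge v+\eps/2$ for all $j$. But Lemma~\ref{lem:spine} with $\ell_k=v$ gives $\E(f)\le v$.
\end{proof}

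\begin{proof}[Proof of Theorem~\ref{thm:below}]
Assume that $f_n\ge1$. Sufficiency in the first statement is Proposition~\ref{prop:suff}. Conversely, let $f$ universally dominate $\{f_n\}$. Then $\limsup_nf_n\le f$ by \eqref{eq:follow}, and S2 and S3 hold by Lemma~\ref{lem:S23}.

Suppose that S1 fails for an ordinary $\omega$ and some $\eps$. Since $\mu_\omega\le m_\infty(\omega)<+\infty$, S2 gives a real $C$ such that $f_n\le(1+\eps/2)f+C$ on $S_k(\omega)$ for all large $k$ and $n$. Among these, choose $k_1<k_2<\cdots$ and $n_j\to+\infty$ for which no weight works. The inequality in S1 is trivial where $f=+\infty$. So we can apply Lemma~\ref{lem:dual} to $a=f$, $b=f_{n_j}-\eps f$ and $c=f(\omega)$ on the part of $S_{k_j}(\omega)$ where $f$ is finite. This gives lotteries with
\[
\eps P_j(f)+\max\{P_j(f),f(\omega)\}<P_j(f_{n_j})\le(1+\eps/2)P_j(f)+C.
\]
Hence $1\le P_j(f)\le2C/\eps$, and Lemma~\ref{lem:lottery} yields a contradiction.

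The second statement follows from the first, Proposition~\ref{prop:basic}(e) and \eqref{eq:follow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:above}]
Assume the stated conditions and fix $c$. Relative to $f^{\vee c}$, the right-hand side of \eqref{eq:shell} is at least $c$, so $\{f_n^{\vee c}\}$ satisfies the shell condition too. After adding $1-c$, Theorem~\ref{thm:below} applies and gives
\[
\limsup_n\E(f_n\,|\,s)\le\limsup_n\E(f_n^{\vee c}\,|\,s)\le\E(f^{\vee c}\,|\,s).
\]
Let $c\to-\infty$ and use Proposition~\ref{prop:basic}(c).

Conversely, let $f$ universally dominate $\{f_n\}$. Then so does each gamble $f^{\vee c}$, and $\limsup_nf_n\le f$ by \eqref{eq:follow}. Suppose that the shell condition relative to $f^{\vee c}$ fails for $\omega$ and $\eps$, along $k_1<k_2<\cdots$ and $n_j\to+\infty$. Apply Lemma~\ref{lem:dual} to the functions $a=f^{\vee c}$ and $b=f_{n_j}-\eps$ and the constant $f^{\vee c}(\omega)$, on the part of $S_{k_j}(\omega)$ where $f_{n_j}>-\infty$. The resulting lotteries contradict Lemma~\ref{lem:lottery} for $f^{\vee c}$.

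Statement (ii) now follows by monotonicity. Statement (i) follows from Proposition~\ref{prop:basic}(e) and \eqref{eq:follow}, because the shell condition relative to a gamble $f$ implies it relative to every $f^{\vee c}$.
\end{proof}

\section{Approximation by sequences of finitary variables}\label{sec:finitary}

A \emph{finitary approximation} of $f$ is a uniformly bounded below sequence of finitary gambles that converges pointwise to $f$. By prefixing constants and repeating terms, one can always arrange that the $n$-th term of a sequence of finitary variables is $n$-measurable.

\subsection{Countably many trees}

For finite $\X$, a single tree and a single situation, the next result is \cite[Theorem~32]{TDC}. The stopping argument is taken from there, with Corollary~\ref{cor:usc} in place of compactness.

\begin{theorem}\label{thm:countable}
Let $f$ be a bounded below pointwise limit of finitary variables. For each $i\in\N$, consider a situation $s_i$ and a regular tree with global upper expectation $\E^i$. Then $f$ has a finitary approximation $\{h_n\}$ such that $\E^i(h_n\,|\,s_i)\to\E^i(f\,|\,s_i)$ for all $i$.
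\end{theorem}
\begin{proof}
We may assume that $f\ge0$ is the pointwise limit of $k$-measurable variables $g_k\ge0$. Fix $n$. For $i\le n$, let $\M_i$ hedge $f$ from $s_i$ in the $i$-th tree, with $\M_i(s_i)\le\E^i(f\,|\,s_i)+1/n$ and $\M_i(t)=+\infty$ unless $t\sqsupseteq s_i$. Let $\tau(\omega)$ be the least $k\ge k_0:=\max\{n,|s_1|,\dots,|s_n|\}$ such that
\[
\min\{g_k(\omega),n\}\le\M_i(\omega^k)+1/n\quad\text{for all }i\le n.
\]
It is finite, because the left-hand side tends to a real number not exceeding $f(\omega)$. The gambles $\I_{\{\tau>m\}}$ are finitary and decrease to $0$. By Corollary~\ref{cor:usc}, some $m\ge k_0$ satisfies $\E^i(\I_{\{\tau>m\}}\,|\,s_i)\le n^{-2}$ for all $i\le n$.

Put $\sigma:=\min\{\tau,m\}$ and $h_n(\omega):=\min\{g_{\sigma(\omega)}(\omega),n\}$. This is a non-negative $m$-measurable gamble, and
\[
h_n(\omega)\le\M_i(\omega^{\sigma(\omega)})+1/n+n\I_{\{\tau>m\}}(\omega).
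\]
The supermartingale $\M_i$, held constant from time $\sigma$ on, hedges the first term. Hence $\E^i(h_n\,|\,s_i)\le\E^i(f\,|\,s_i)+3/n$ for $i\le n$. Since $\sigma\ge n$, the $h_n$ converge pointwise to $f$, and Proposition~\ref{prop:basic}(e) completes the proof.
\end{proof}

Regularity cannot simply be dropped, even for a single countable-state Markov chain.

\begin{example}
Let $\X=\{0,1,2,\dots\}$. Let $\Q_t(g)$ depend on the last state $x$ of $t$, with $x=1$ for $t=\Box$, as follows:
\[
g(0)\ \text{ if }x=0,\qquad\sup_{y\ge2}g(y)\ \text{ if }x=1,\qquad\tfrac12\big(g(0)+g(1)\big)\ \text{ if }x=2,\qquad g(x-1)\ \text{ if }x\ge3.
\]
Let $C$ be the set of infinite concatenations of blocks $(y,y-1,\dots,2,1)$ with $y\ge2$. It is closed, so $\I_C$ is a non-increasing limit of finitary gambles. Consider the map that equals $2^r$ on the initial segments of paths in $C$ that contain exactly $r$ complete blocks, and $0$ elsewhere. It is a supermartingale that tends to $+\infty$ on $C$. Hence $\E(\I_C)=0$.

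Let $\{f_n\}$ be any finitary gambles that converge pointwise to $\I_C$. The closed sets $\{\omega\in C\colon f_n(\omega)\ge\frac12\text{ for all }n\ge N\}$ cover $C$. By Baire's theorem, one of them contains $C\cap\Gamma(t)$ for some $t$ that consists of $r$ complete blocks. Let $n\ge N$ and let $f_n$ be $m$-measurable, with $m\geq1$. Then $f_n\ge\frac12$ on all paths that begin with $t$ followed by $(m+1,m,\dots,2)$, so $\E(f_n\,|\,t)\ge\frac12$. Let $\zeta(j)\notin C$ be the path that agrees with $t$ up to its $j$-th $2$ and is $0$ afterwards. Proposition~\ref{prop:basic}(d) gives
\[
\E(f_n)\ge2^{-r-1}+\sum_{j=1}^r2^{-j}f_n(\zeta(j))\to2^{-r-1}.
\]
So $\E(f_n)$ does not converge to $\E(\I_C)$.\hfill$\Diamond$
\end{example}

\subsection{All trees at once}

The sequence in Theorem~\ref{thm:countable} is built from nearly optimal hedges, so it is of little help in computing $\E(f)$. We now look for a sequence that depends on $f$ alone. Assume again that $f\ge1$, and define
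\[
\iota(t):=\inf_{\Gamma(t)}f,\qquad f_*(\omega):=\lim_n\iota(\omega^n),\qquad d:=\frac1{f_*}-\frac1f,
\]
with $1/{+\infty}=0$. Thus $f_*$ is the lower semicontinuous envelope of $f$, and $0\le d\le1/\iota(t)$ on $\Gamma(t)$. Our candidate is the sequence of $n$-measurable gambles
\begin{equation}\label{eq:canon}
\hat f_n(\omega):=\min\{n,\phi(\omega^n)\},\qquad\text{where }\phi(t)\in[1,+\infty]\text{ is given by }\frac1{\phi(t)}=\frac1{\iota(t)}-\sup_{\Gamma(t)}d.
\end{equation}
Let A1, A2 and A3 be the conditions obtained from S1, S2 and S3 by dropping the index $n$ and replacing the three inequalities by
\[
f\le(\lambda+\eps)f_*+(1-\lambda)f(\omega),\qquad f\le(1+\eps)f_*+N\min\{f_*,\mu_\omega\},\qquad f\le(1+\eps)f_*+N,
\]
respectively. Let A0 be the condition that $f_*=+\infty$ wherever $f=+\infty$.

\begin{theorem}\label{thm:universal}
For any variable $f\ge1$, the following are equivalent:
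\begin{enumerate}[label=\upshape(\roman*)]
\item some finitary approximation converges universally to $f$;
\item $f$ satisfies {\upshape A0--A3};
\item the sequence $\{\hat f_n\}$ in \eqref{eq:canon} converges pointwise and universally to $f$.
\end{enumerate}
\end{theorem}

The choice of $\phi$ is explained by the following property.

\begin{lemma}\label{lem:transfer}
Let $a>0$ and $b\ge0$ be real. If $f\le af_*+b$ on $\Gamma(t)$, then $\phi(t)\le a\iota(t)+b$, and hence $\phi(t)\le af+b$ on $\Gamma(t)$.
\end{lemma}
\begin{proof}
We may assume that $\iota(t)$ is finite. For real $z\ge1$, let
\[
\psi(z):=\frac1z-\frac1{az+b}=\frac1z\Big(1-\frac1{a+b/z}\Big).
\]
Both factors are non-increasing in $z$. If $\eta\in\Gamma(t)$ and $f_*(\eta)$ is finite, then $0\le d(\eta)\le\psi(f_*(\eta))$. Both factors are thus non-negative at $f_*(\eta)\ge\iota(t)$, so $d(\eta)\le\psi(\iota(t))$. Such paths exist, and $d=0$ on the others. Hence $\sup_{\Gamma(t)}d\le\psi(\iota(t))$, which is the claim.
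\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Clearly (iii) implies (i).

(i)$\Rightarrow$(ii). By Theorem~\ref{thm:below}, the approximation $\{f_n\}$ satisfies S1--S3. Each of these inequalities holds on an open set on which $f_n$ and, where it occurs, $\mu_\omega$ are locally constant. Taking infima over shrinking neighbourhoods, we may replace the variable $f$ on the right by $f_*$. Now let $n\to+\infty$, in S1 along a subsequence on which the weights for the given shell converge. This gives A1--A3. Finally, suppose that $f(\omega)=+\infty$, so that $f_*(\omega)=m_\infty(\omega)$. Since $f_n$ is constant near $\omega$, S2 with $\eps=1$ gives $f_n(\omega)\le(2+N)m_\infty(\omega)$ for $n\ge N$. As $f_n(\omega)\to+\infty$, A0 follows.

(ii)$\Rightarrow$(iii). We start with pointwise convergence. Since $\iota(\omega^n)\to f_*(\omega)$, it suffices to show that $\limsup_k\sup_{S_k(\omega)}d\le d(\omega)$. If $m_\infty(\omega)=+\infty$, this follows from $d\le1/m_k(\omega)$ on $S_k(\omega)$. Otherwise $\omega$ is ordinary, by A0. For large $k$, A1 then gives $f\le(1+\eps)\max\{f_*,f(\omega)\}$ on $S_k(\omega)$, and therefore
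\[
d\le\max\Big\{0,\frac1{f_*}-\frac1{f(\omega)}\Big\}+\eps\le\frac1{\iota(\omega^k)}-\frac1{f(\omega)}+\eps\quad\text{on }S_k(\omega).
\]
The right-hand side tends to $d(\omega)+\eps$, and $\eps$ is arbitrary.

By Theorem~\ref{thm:below}, it remains to verify S1--S3 for $\{\hat f_n\}$. If $k<n$, then $S_k(\omega)$ is a union of sets $\Gamma(u)$ with $|u|=n$, and $\mu_\omega$ is constant on each of them. Lemma~\ref{lem:transfer} turns the inequalities of A1 and A2 into those of S1 and S2. For A2 we apply it to each term of the minimum separately, omitting $\mu_\omega$ if it is infinite. In the same way, A3 gives S3 for $n>|t|$.

If $k\ge n$, then $\hat f_n=\hat f_n(\omega)$ on $S_k(\omega)$. When $f(\omega)$ is finite, $\hat f_n(\omega)\le f(\omega)+\eps$ for large $n$. This gives the inequality of S1 with $\lambda=0$, and that of S2 for $N\ge f(\omega)$. When $f(\omega)=+\infty$, only S2 is required. By A0 and A2, $f\le(1+\eps+N)f_*$ on all of $\Gamma(\omega^N)$. So Lemma~\ref{lem:transfer} gives $\hat f_n(\omega)\le(1+\eps+N)\iota(\omega^n)$ for $n\ge N$. Since $\iota(\omega^n)\le\min\{f,\mu_\omega\}$ on $S_k(\omega)$, S2 follows.
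\end{proof}

For gambles the criterion is simpler, and does not depend on the normalisation $f\ge1$.

\begin{corollary}
A gamble $f$ has a universally convergent finitary approximation if and only if, for every $\omega$, every $\eps>0$ and all sufficiently large $k$, we have $f\le f(\omega)+\eps$ on all of $S_k(\omega)$, or $f\le f_*+\eps$ on all of $S_k(\omega)$. An indicator $\I_A$ has one if and only if $A$ is the union of an open and a closed set.
\end{corollary}
\begin{proof}
For a gamble $f\ge1$, conditions A0, A2 and A3 are automatic. Lemma~\ref{lem:round}, with $a=f_*$ and $b=f$, shows that A1 is equivalent to the stated condition.

For $f=\I_A$, that condition is void at $\omega\in A$. At $\omega\notin A$, it says that $A\cap S_k(\omega)$ is open for all large $k$, that is, that $\omega$ is not in the closure of $A\setminus\operatorname{int}A$. So it holds everywhere exactly when $A\setminus\operatorname{int}A$ is closed. In that case $A$ is the union of an open and a closed set. Conversely, if $A=U\cup C$ with $U$ open and $C$ closed, then $A\setminus\operatorname{int}A=C\setminus\operatorname{int}A$ is closed.
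\end{proof}

For instance, let $\X=\{0,1\}$ and let $A$ be the event that the state $1$ occurs exactly once. Its indicator is a pointwise limit of finitary gambles, but $A$ has empty interior and is not closed. Every finitary approximation of $\I_A$ therefore fails for some tree. So the dependence on the tree in \cite[Theorem~32]{TDC} cannot be removed.

\section{Discussion}\label{sec:disc}

Upward and downward continuity turn out to be the two extreme cases of a single condition, and no weaker condition on the sequence can guarantee continuity for all trees. The case $\lambda=0$ resembles Fatou's lemma for weakly converging measures \cite{Ser,FKZ}, which also takes limits jointly in the index and the point. Step~3 in the proof of Proposition~\ref{prop:suff} is an induction over a well-founded tree, a device familiar from gambling theory \cite{DS}. What allows the weights to vary is Lemma~\ref{lem:onepath}, together with the decomposition of the exceptional set into discrete sets.

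The characterisations have two limits. For sequences that are bounded only above, Theorem~\ref{thm:above} settles the inequality $\limsup_n\E(f_n\,|\,s)\le\E(f\,|\,s)$. This yields convergence whenever $f_n\ge f$, but we do not characterise the opposite inequality. For sequences that are unbounded on both sides, applying Theorem~\ref{thm:below} to all lower cuts gives a sufficient condition for universal domination, which we do not claim to be necessary.

\appendix
\section{Proof of Proposition~\ref{prop:basic}}

The arguments are those of \cite{SV,SVT,TDC}, written for an arbitrary state space.

(a) Monotonicity is immediate, and constant supermartingales give the upper bound. Let $\M$ hedge $g$ from $s$, with $\M(s)$ finite, and let $\delta>0$. Since $\inf_x\M(tx)\le\M(t)$, we can choose successive states with $\M(tx)\le\M(t)+\delta2^{-|t|}$. The resulting path $\omega\in\Gamma(s)$ has $g(\omega)\le\M(s)+2\delta$, which gives the lower bound.

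(b) Sums, positive multiples and translates of hedges are hedges of the corresponding sums, multiples and translates. That $\E(0\,|\,s)=0$ follows from (a).

(c) A hedge of $g$ that is bounded below by $c$ also hedges $g^{\vee c}$. The other inequality is monotonicity.

(d) If $\M$ hedges $g$ from $s$, then $\M(s\,\cdot)\ge\E(g\,|\,s\,\cdot)$, and so $\M(s)\ge\Q_s(\E(g\,|\,s\,\cdot))$. Conversely, choose for each $x$ a hedge from $sx$ that starts at no more than $\E(g\,|\,sx)+\delta$. By (a), these never fall below $\inf g$. Together with the value $\Q_s(\E(g\,|\,s\,\cdot))+\delta$ in $s$, they form a hedge from $s$.

(e) After adding a constant and replacing $g_n$ by $\inf_{l\ge n}g_l$, we may assume that $g_n\ge1$ increases to $g$. By (d), each $U_n:=\E(g_n\,|\,\cdot)$ is a supermartingale. So is $U:=\sup_nU_n$, by the upward continuity of the local models. We must show that $\E(g\,|\,s)\le U(s)$.

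For each $n$ and all rationals $0<a<b$, define a positive supermartingale $T$ from $s$ on, with $T(s)=1$, as follows. Keep $T$ constant until a situation $u$ with $U_n(u)<a$ is reached. Choose a hedge $\M_u\ge1$ of $g_n$ from $u$ with $\M_u(u)<a$. Put $T(t):=T(u)\M_u(t)/\M_u(u)$, up to and including the first $t$ with $\M_u(t)>b$. Then start a new round.

On a path with $\liminf_kU_n(\omega^k)<a<b<g_n(\omega)$, infinitely many rounds are completed. Each multiplies $T$ by at least $b/a$, and $T\ge T(u)/a$ while $\M_u$ is in use. So $T$ tends to $+\infty$ on this path.

Let $T^*$ be a convex combination of these countably many supermartingales, with positive weights. It tends to $+\infty$ on every $\omega\in\Gamma(s)$ with $\liminf_kU(\omega^k)<g(\omega)$. Hence $U+\delta T^*$ hedges $g$ from $s$ for every $\delta>0$, and $\E(g\,|\,s)\le U(s)+\delta$.\qed

\end{document}
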